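\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\DeclareMathOperator{\trace}{trace}
\newcommand{\SL}{\mathrm{SL}_2}

\title{A logarithmic bound for knots with two strict essential surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a hyperbolic knot in a closed $3$--manifold with cyclic fundamental group has just two strict essential surfaces, with Euler characteristics $\chi_1$ and $\chi_2$. Culler and Shalen related the boundary slopes of these surfaces to their topology by an inequality containing a factor that grows like $\exp(c\sqrt{\ln|\chi_2|})$. We replace this factor by $1600(8+\ln\min(|\chi_1|,|\chi_2|))$ and remove their restriction on the size of $\chi_2$. An infinite family of knots in lens spaces attains the new bound up to an absolute constant.
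\end{abstract}

\maketitle

\section*{Introduction}

For each odd $n\ge1$ there is a genus one fibered knot $K_n$, in a lens space of order $n$, whose exterior has exactly two connected strict essential surfaces. The first of these knots is the figure eight knot. One of the surfaces has boundary slope $4$ and Euler characteristic $-2$, and the other has boundary slope $-4/n$ and Euler characteristic $-2n$. So the denominator of the second slope keeps pace with the complexity of the second surface.

Culler and Shalen \cite{CS} discovered that a relation of this kind is unavoidable. Let $K$ be a hyperbolic knot in a closed orientable $3$--manifold with cyclic fundamental group, and suppose that its exterior has only two connected strict essential surfaces $F_1$ and $F_2$ up to isotopy. Write $g_i$, $\chi_i$ and $m_i$ for the genus, the Euler characteristic and the number of boundary curves of $F_i$. Write $q_i$ for the denominator of its boundary slope, and $\Delta$ for the distance between the two slopes. Assume that $q_2\ne0$. The two main results of \cite{CS}, Theorems 9.5 and 11.16, are
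\begin{align}
\Big(\frac{q_1}{\Delta}\Big)^2&\le\frac{4m_2^2\log_2(2g_2-2)}{g_2-1}&&\text{if }g_2\ge2,\tag{A}\\
\frac{q_1^2}{\Delta}&\le f(|\chi_2|)\,\frac{m_2|\chi_1|}{m_1|\chi_2|}&&\text{if }|\chi_2|\ge333.\tag{B}
\end{align}
Here $f$ is an explicit function of order $(\ln x)^{3/2}\exp\big(\sqrt{8\ln7\,\ln x}\big)$, and $f(333)>10^{11}$. Inequality (B) is the deeper of the two, but it does not recover the order of magnitude in (A), because $f$ outgrows every power of the logarithm \cite[11.18]{CS}.

Our main result, Theorem \ref{main}, is that
\begin{equation}
\frac{q_1^2}{\Delta}\le1600\,\big(8+\ln\min(|\chi_1|,|\chi_2|)\big)\,\frac{m_2|\chi_1|}{m_1|\chi_2|},\tag{C}
\end{equation}
with no restriction on $\chi_2$. The loss is now a single logarithm, and it is the logarithm of the \emph{smaller} of the two complexities. Inequality (C) is stronger than (B) in every case, and it implies (A) apart from the value of the constant. For the knots $K_n$, with the surfaces taken in either order, the two sides of (C) agree up to an absolute constant. We have not been able to decide whether the logarithm can be removed altogether; see \ref{open}.

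We deduce (C) from Theorem \ref{normratio}, which needs no assumption about Dehn fillings. It says that the Culler--Shalen norms of the two boundary slopes are proportional to the numbers $|\chi_i|/m_i$, up to a logarithmic factor.

Section \ref{commutators} proves an analogue of the Margulis lemma for the trees dual to $F_1$ and $F_2$. Two elements of the knot group commute if they nearly preserve a long peripheral segment in the second tree and do not move some vertex too far in the first. Section \ref{cutting} explains how to cut a graph into small pieces by deleting few edges, and how the number of deleted edges bounds an Euler characteristic. In Section \ref{bands} we filter $F_2$ according to the lengths of the segments carried by the arcs of $F_1\cap F_2$, and we bound the Euler characteristic gained at each step. Section \ref{slopes} adds up these bounds, and Section \ref{examples} treats the knots $K_n$.

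The argument owes much to \cite{CS}. From that paper come the comparison of zeros and poles of the trace of a commutator, and the sorting of the arcs of $F_1\cap F_2$ by homotopy class. The proof of (B) selects one scale and finds one short subgraph there, and the selection is what produces the factor $f$. Here all scales contribute to a telescoping sum. Allowing group elements that only nearly preserve a segment is what lets us use $|\chi_1|$ in place of $|\chi_2|$ inside the logarithm. The method of cutting graphs by balls of random radius is due to Linial and Saks \cite{LS} and Bartal \cite{Ba}. Results of \cite{CS} on two-surface knots have been applied by Ichihara \cite{I}, but we know of no earlier improvement of (A) or (B).

\section{Conventions}

\begin{para}\label{setting}
We use the terminology of \cite{CS}. In particular, essential surfaces are two-sided, and a connected essential surface is \emph{strict} if it is neither a fiber nor the common frontier of two twisted $I$--bundles filling the manifold.

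Throughout, $M$ is a \emph{non-exceptional two-surface knot manifold}. By \cite[6.7--6.10]{CS} this means that $M$ is the compact core of an orientable one-cusped hyperbolic $3$--manifold of finite volume, and has exactly two isotopy classes of connected strict essential surfaces. Representatives $F_1$ and $F_2$ have non-empty boundaries, distinct boundary slopes $s_1$ and $s_2$, and Euler characteristics $\chi_i<0$. We let $m_i$ be the number of components of $\partial F_i$, and $\alpha_i\in H_1(\partial M;\mathbb Z)$ a primitive class of slope $s_i$. A dot denotes the intersection pairing on $\partial M$. We set
\[
\Gamma=\pi_1(M),\qquad\Delta=|\alpha_1\cdot\alpha_2|,\qquad L=8+\ln\min(|\chi_1|,|\chi_2|).
\]
\end{para}

\begin{para}\label{trees}
The boundary components of the universal cover $\widetilde M$ will be called \emph{planes}. Their stabilizers are the maximal parabolic subgroups of $\Gamma$. The components of the preimage of $F_i$ will be called \emph{sheets} of $F_i$. They are the edges of a $\Gamma$--tree $T_i$, whose vertices are the complementary regions. All edges of trees have length $1$.

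A sheet meets a plane in at most one line, by \cite[Proposition 2.1]{CS}. Hence the sheets of $F_i$ that meet a plane $P$ form a bi-infinite geodesic $A_i(P)\subset T_i$. An element $\gamma$ of the stabilizer of $P$ translates $A_i(P)$ through the distance $m_i|\gamma\cdot\alpha_i|$.
\end{para}

\begin{para}\label{position}
We isotope $F_1$ and $F_2$ so that they are transverse, their boundaries intersect minimally, and no circle of $F_1\cap F_2$ is homotopically trivial. The arc components of $F_1\cap F_2$ will be called \emph{double arcs}. We need three facts.
\begin{enumerate}
\item Every lift of a double arc joins two distinct planes \cite[Lemma 11.10]{CS}.
\item No two double arcs are parallel in both $F_1$ and $F_2$ \cite[Lemma 11.11]{CS}. This observation is attributed there to Gordon.
\item The double arcs cut $F_2$ into disks and annuli \cite[Theorem 7.4 and the proof of Proposition 9.4]{CS}.
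\end{enumerate}
Like any system of disjoint essential arcs, the double arcs fall into at most $3|\chi_i|$ parallelism classes in $F_i$.
\end{para}

\begin{para}\label{ideal}
Let $X_0$ be a component of the $\SL(\mathbb C)$--character variety of $\Gamma$ containing the character of a discrete faithful representation. It is a curve, and each $\gamma\in\Gamma$ has a trace function $I_\gamma$ on it. The following facts are in \cite[5.1, Theorem 3.13, Proposition 5.7, and the first part of the proof of Theorem 7.2]{CS}.

For each ideal point $x$ of $X_0$ there is a field $E_x\supset\mathbb C(X_0)$ with a discrete valuation $v_x$ extending the order of vanishing at $x$. There is a representation $\Gamma\to\SL(E_x)$ under which $\gamma$ has trace $I_\gamma$. Thus $\Gamma$ acts on the tree $\mathcal T_x$ of lattice classes in $E_x^2$.

There is an equivariant map $\widetilde M\to\mathcal T_x$, transverse to the midpoints of the edges, such that the preimage of the set of midpoints covers a surface consisting of $\nu_x\ge1$ parallel copies of one of the $F_i$. We then say that $x$ has \emph{type} $i$. A peripheral element $\gamma$ has translation length $\nu_xm_i|\gamma\cdot\alpha_i|$ in $\mathcal T_x$.

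Let $N_i$ be the sum of the $\nu_x$ over the ideal points of type $i$. Both $N_1$ and $N_2$ are positive, and the Culler--Shalen norm of $X_0$ on $H_1(\partial M;\mathbb R)$ is
\begin{equation}\label{norm}
\|\gamma\|=N_1m_1|\gamma\cdot\alpha_1|+N_2m_2|\gamma\cdot\alpha_2|.
\end{equation}
\end{para}

\begin{para}
Graphs may be disconnected and may have loops and multiple edges. Deleting an edge leaves its endpoints in place. The trivial group counts as cyclic. For a compact surface $S$ we write $\chi_-(S)$ for the sum of $\max(0,-\chi(C))$ over the components $C$ of $S$.
\end{para}

\section{Trees and commutators}\label{commutators}

The purpose of this section is to prove the commutation criterion, Proposition \ref{commute}. The case $\epsilon=0$ of the first lemma is contained in \cite[Proposition 4.4]{CS}.

\begin{lemma}\label{lattice}
Let $E$ be a field with a discrete valuation $v$, and let $u,u'$ be vertices, possibly equal, of its tree of lattice classes. Suppose that each of $g,h\in\SL(E)$ moves each of $u,u'$ a distance at most $\epsilon$. Then
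\[
v(\trace[g,h]-2)\ge d(u,u')-2\epsilon.
\]
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the valuation ring and $\pi$ a uniformizer, and put $d=d(u,u')$. Choose a basis in which $u$ and $u'$ are represented by $\mathcal O\oplus\mathcal O$ and $\mathcal O\oplus\pi^d\mathcal O$. By the theory of elementary divisors, the least valuation of an entry of a matrix $a\in\SL(E)$ is $-d(u,au)/2$. Apply this to $g$ and $h$, and to $C^{-1}gC$ and $C^{-1}hC$, where $C=\mathrm{diag}(1,\pi^d)$. We find that all entries of $g$ and $h$ have valuation at least $-\epsilon/2$, and that their lower left entries have valuation at least $d-\epsilon/2$.

We have $\trace[g,h]-2=-\det(gh-hg)$. The right side is a homogeneous polynomial of degree $4$ in the entries, with integer coefficients. It vanishes when both lower left entries are set equal to zero, so each of its monomials contains one of them. Each monomial therefore has valuation at least $d-2\epsilon$.
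\end{proof}

\begin{lemma}\label{compare}
Let $x$ be an ideal point of type $i$. There is an equivariant map $\phi$ from the vertices of $T_i$ to those of $\mathcal T_x$ such that
\[
d(\phi(u),\phi(u'))\le\nu_x\,d(u,u')
\]
for all $u,u'$. Equality holds when $u$ and $u'$ lie on a common line $A_i(P)$.
\end{lemma}

\begin{proof}
After an ambient isotopy, the $\nu_x$ copies of $F_i$ in \ref{ideal} lie in a collar of $F_i$. A vertex $u$ of $T_i$ corresponds to a component of the complement of the preimage of this collar. The map in \ref{ideal} sends that component into one component of the complement of the midpoints in $\mathcal T_x$. The latter contains exactly one vertex, which we call $\phi(u)$. A path across a lifted collar meets the preimage of the midpoints $\nu_x$ times. This gives the inequality.

If $u,u'\in A_i(P)$, choose $\gamma$ in the stabilizer of $P$ so that $u'$ lies between $u$ and $\gamma u$. By \ref{trees} and \ref{ideal}, the translation length of $\gamma$ in $\mathcal T_x$ is $\nu_xd(u,\gamma u)$. Hence
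\[
\nu_xd(u,\gamma u)\le d(\phi(u),\gamma\phi(u))\le d(\phi(u),\phi(u'))+\nu_xd(u',\gamma u),
\]
which is the reverse inequality.
\end{proof}

\begin{proposition}\label{commute}
Let $p$ be a vertex of $T_1$, and let $u,u'$ be vertices of a line $A_2(P)\subset T_2$. Suppose that each of $g,h\in\Gamma$ moves $p$ a distance at most $\delta$, and moves each of $u,u'$ a distance at most $\epsilon$. If
\[
N_2\,(d(u,u')-2\epsilon)>2N_1\delta,
\]
then $g$ and $h$ commute.
\end{proposition}

\begin{proof}
Put $\psi=I_{[g,h]}-2$. At an ideal point $x$ of type $2$, Lemmas \ref{lattice} and \ref{compare} give $v_x(\psi)\ge\nu_x(d(u,u')-2\epsilon)$. At one of type $1$ we apply Lemma \ref{lattice} with both vertices equal to $\phi(p)$, and get $v_x(\psi)\ge-2\nu_x\delta$. So the sum of the $v_x(\psi)$ over all ideal points is positive.

On the smooth projective model of $X_0$, the function $\psi$ has no poles away from the ideal points. The divisor of a non-zero function has degree zero, so $\psi$ vanishes identically. In particular $[g,h]$ has trace $2$ under the discrete faithful representation, and $g$ and $h$ have a common fixed point on the sphere at infinity. In a torsion-free Kleinian group this forces them to commute.
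\end{proof}

\begin{corollary}\label{finite}
If $P$ and $Q$ are distinct planes, then $A_2(P)\cap A_2(Q)$ has finite length.
\end{corollary}

\begin{proof}
Let $g$ and $h$ be the elements representing $\alpha_2$ in the stabilizers of $P$ and $Q$. Both fix $A_2(P)\cap A_2(Q)$ pointwise. If this set were unbounded, they would commute by Proposition \ref{commute}. But they are parabolics with different fixed points.
\end{proof}

\section{Cutting graphs}\label{cutting}

This section contains two lemmas that do not involve $M$. The first is a form of the ball carving argument of \cite{LS,Ba}. It is important for us that the balls may be centered on sets of vertices.

\begin{lemma}\label{carve}
Let $G$ be a finite graph whose edges $e$ have lengths $\ell(e)\ge0$, and let $d$ be the resulting distance, with values in $[0,\infty]$. Let $Z_1,\dots,Z_k$ be sets of vertices which together contain every vertex. Let $\beta,R>0$ satisfy $k\exp(-\beta R)\le1/9$. Then one can delete at most
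\[
\frac98\sum_e\min(1,\beta\ell(e))
\]
edges so that each component $C$ of the remaining graph has an index $i$ with the following properties:
\begin{enumerate}
\item $d(y,Z_i)\le R$ for every vertex $y$ of $C$;
\item $d(y,Z_i)+\ell(e)+d(y',Z_i)\le2R$ for every edge $e$ of $C$ with endpoints $y,y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_k$ be independent random variables with $\Pr(r_i\ge t)=\exp(-\beta t)$ for $t\ge0$. For a vertex $y$, let $i(y)$ be the least $i$ such that $d(y,Z_i)\le r_i$. It exists because $y$ lies in some $Z_i$. For an edge $e$ with endpoints $y,y'$, put $d_i(e)=\min(d(y,Z_i),d(y',Z_i))$, and let $i(e)$ be the least $i$ such that $d_i(e)\le r_i$. Delete $e$ if $r_i<d_i(e)+\ell(e)$ for $i=i(e)$.

Given that $i(e)=i$, the variable $r_i-d_i(e)$ again has the exponential distribution of rate $\beta$. So $e$ is deleted with probability $1-\exp(-\beta\ell(e))\le\min(1,\beta\ell(e))$. The event that all the $r_i$ are at most $R$ has probability at least $8/9$. Conditioning on it multiplies the expected number of deleted edges by at most $9/8$. We may therefore fix radii $r_i\le R$ for which that number obeys the stated bound.

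If $e$ survives and $i=i(e)$, then both endpoints of $e$ are within $d_i(e)+\ell(e)\le r_i$ of $Z_i$, so $i(y)=i(y')=i$. Thus $i(y)$ is constant on each remaining component, and (1) holds. The left side of (2) is at most $2(d_i(e)+\ell(e))\le2R$.
\end{proof}

\begin{lemma}\label{euler}
Let $S$ be a compact orientable surface with no closed components. Let $\mathcal C$ be a finite union of disjoint properly embedded arcs, and let $S'$ be obtained by cutting $S$ along $\mathcal C$. Suppose that, after $n$ edges are deleted from the graph $G=\partial S\cup\mathcal C$, the fundamental group of each remaining component has cyclic image in that of $S$. Then
\[
\chi_-(S)\le\chi_-(S')+n.
\]
\end{lemma}

\begin{proof}
We may assume that $S$ is connected and that $\chi(S)<0$. The closure of the complement of a regular neighborhood of $G$ is homeomorphic to $S'$. Let $Y$ be the union of this neighborhood with all its complementary disks. Then $\chi_-(S)=\chi_-(S')-\chi(Y)$.

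Every component of $Y$ meets $\partial S$. So a disk in $S$ bounded by a frontier circle of $Y$ would be a complementary component of $Y$, and there are no such disks. Hence each component $Y_0$ of $Y$ is $\pi_1$--injective in $S$. It contains exactly one component $G_0$ of $G$, and $\pi_1(G_0)\to\pi_1(Y_0)$ is onto.

Suppose that $n_0$ edges are deleted from $G_0$, leaving $c$ components. Then $\pi_1(G_0)$ is the free product of the fundamental groups of these components and a free group of rank $n_0-c+1$. Each of the first $c$ factors has cyclic image in $\pi_1(Y_0)$. So the free group $\pi_1(Y_0)$ has rank at most $n_0+1$, that is, $-\chi(Y_0)\le n_0$. Summing over the components gives $-\chi(Y)\le n$.
\end{proof}

\section{Bands}\label{bands}

We now build a filtration of $F_2$ and estimate one step of it.

\begin{para}\label{banddef}
Take a parallelism class of double arcs in $F_2$, together with the rectangles between its members. A thin regular neighborhood $B$ of this set in $F_2$ will be called a \emph{band}. It is a rectangle with two \emph{ends} in $\partial F_2$ and two \emph{sides} disjoint from $F_1$. We take the bands to be pairwise disjoint. The intersection $B\cap F_1$ consists of the double arcs in the class, and their number is the \emph{width} $w(B)$.

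A lift of $B$ lies in a sheet $e$ of $F_2$, and its ends lie on distinct planes $P$ and $Q$ by \ref{position}(1). Thus $e$ is an edge of
\[
J(P,Q)=A_2(P)\cap A_2(Q),
\]
which is a finite segment by Corollary \ref{finite}. The \emph{span} $\theta(B)$ is the length of the longest subsegment of $J(P,Q)$ whose middle edge is $e$. It is an odd positive integer and does not depend on the lift.

Two bands belong to the same \emph{family} if they have lifts joining the same pair of planes. For a family $\mathcal F$, let $t_{\mathcal F}$ be the number of its bands and $w_{\mathcal F}$ the largest of their widths.
\end{para}

The next lemma recasts two counts from \cite[Proposition 11.7 and the proof of Lemma 11.12]{CS}.

\begin{lemma}\label{families}
For each $j\ge0$, a family contains at most $3^{j+1}$ bands of span less than $3^{j+1}$. Moreover,
\[
\sum_{\mathcal F}t_{\mathcal F}\le3|\chi_2|\qquad\text{and}\qquad\sum_{\mathcal F}w_{\mathcal F}\le3|\chi_1|.
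\]
\end{lemma}

\begin{proof}
Lift all the bands of a family so that they join the same planes $P$ and $Q$. A sheet is simply connected and meets each plane in at most one line. So if two of these lifts lay in one sheet, the cores of the two bands would be properly homotopic in $F_2$. Being disjoint essential arcs, they would be parallel, which is impossible for distinct bands. The bands of the family therefore give distinct edges of $J(P,Q)$. At most two edges of $J(P,Q)$ give any one span, and spans are odd. This proves the first assertion.

The sum of the $t_{\mathcal F}$ is the number of bands, which is at most $3|\chi_2|$. For the last inequality, pick a widest band in each family. If two double arcs in the chosen bands were parallel in $F_1$, they would have lifts joining the same planes. They would then lie in the same family, and hence in the same band, contrary to \ref{position}(2). So the chosen bands contain at most $3|\chi_1|$ double arcs.
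\end{proof}

\begin{para}\label{filtration}
For $j\ge0$, let $W_j$ be the closure of the complement in $F_2$ of the bands of span at least $3^j$. These surfaces increase with $j$, their components are $\pi_1$--injective in $M$, and $W_j=F_2$ for large $j$. By \ref{position}(3) we have $\chi_-(W_0)=0$. We set
\[
\lambda=6LN_1/N_2.
\]
\end{para}

\begin{proposition}\label{step}
For every $j\ge0$,
\[
\chi_-(W_{j+1})-\chi_-(W_j)\le\frac94\sum_{B:\ \theta(B)<3^{j+1}}\min\Big(1,\frac{\lambda w(B)}{3^j}\Big).
\]
\end{proposition}

\begin{proof}
Choose one side of each band with $3^j\le\theta(B)<3^{j+1}$, and let $\mathcal C$ be the union of the chosen sides. Cutting $W_{j+1}$ along $\mathcal C$ gives a surface homeomorphic to $W_j$. We will apply Lemma \ref{euler} to $\partial W_{j+1}\cup\mathcal C$. The components that miss $\mathcal C$ are circles and need no deletions. Let $G$ be the union of the other components, regarded as a graph with vertex set $\partial\mathcal C$.

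The length of an edge of $G$ will be the number of points in which it meets $F_1$. All these points lie on ends of bands $B$ with $\theta(B)<3^{j+1}$. Such an end contains $w(B)$ points of $F_1$ and has no vertex in its interior. Since $\min(1,\cdot)$ is subadditive, for every $\beta>0$ we have
\begin{equation}\label{cost}
\sum_e\min(1,\beta\ell(e))\le2\sum_{\theta(B)<3^{j+1}}\min(1,\beta w(B)).
\end{equation}

\emph{Step 1: positions in the two trees.}
Let $\widetilde G$ be the preimage of $G$ in $\widetilde M$. A vertex $y$ of $\widetilde G$ lies on no sheet of $F_1$, so it determines a vertex $p(y)$ of $T_1$. If $y$ and $y'$ are joined in $\widetilde G$ by a path of length $\ell$, then $d(p(y),p(y'))\le\ell$.

Each point $y\in\widetilde G$ lies in a sheet $e$ of $F_2$. We assign to $y$ a segment $\sigma(y)\subset T_2$ of length $3^j$ with middle edge $e$. If $y$ lies on a plane $P$, we take the segment of this description in $A_2(P)$. Otherwise $y$ lies on a side of a lifted band of span at least $3^j$, joining planes $P$ and $Q$, and we take the segment of this description in $J(P,Q)$. The second rule agrees with the first at both endpoints of the side. Therefore $\sigma$ is constant on each component of $\widetilde G$.

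A transverse orientation of $F_2$ orients $e$, and hence orients $\sigma(y)$. Let $u^-(y)$ and $u^+(y)$ be the initial and terminal vertices of $\sigma(y)$. The maps $p$, $u^-$ and $u^+$ are equivariant, and $u^\pm$ are constant on components of $\widetilde G$.

\emph{Step 2: sorting the vertices.}
We claim that the vertices of $G$ can be divided into sets $Z_1,\dots,Z_k$, with
\[
k\le216\min(|\chi_1|,|\chi_2|),
\]
and given lifts $z\mapsto\tilde z$, so that the following holds. For each $i$ there are a vertex $p_i$ of $T_1$, and vertices $u_i^-,u_i^+$ at distance $3^j$ on some line $A_2(P)$, such that
\begin{equation}\label{close}
p(\tilde z)=p_i\quad\text{and}\quad d(u^\pm(\tilde z),u_i^\pm)\le3^j/18\qquad\text{for all }z\in Z_i.
\end{equation}

Lift each parallelism class of double arcs \emph{in $F_1$} to a set of parallel arcs in one sheet of $F_1$. This gives every double arc a preferred lift, and it associates to each class a sheet $e_1$ of $F_1$ and a pair of planes $P,Q$.

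Let $a$ be the chosen side of a band $B$, and let $a^*$ be the double arc of $B$ nearest to $a$. Lift $B$ so that it contains the preferred lift of $a^*$. This defines $\tilde z$ for the two endpoints $z$ of $a$. The maps $p$ and $u^\pm$ take the same values at these two lifted points. Record the following data about $a$.
\begin{enumerate}
\item The parallelism class of $a^*$ in $F_1$. There are at most $3|\chi_1|$ possibilities, and the class determines $e_1$, $P$ and $Q$.
\item The vertex $p(\tilde z)$. It is one of the two endpoints of the edge $e_1$, because the open strip between $a^*$ and $a$ misses $F_1$.
\item The direction, along $A_2(P)$, of the oriented edge $e_2$ of $T_2$ given by the sheet that contains the lifted band. There are two possibilities.
\item The approximate position of $e_2$, in the following sense. The edges of $J(P,Q)$ that give spans in $[3^j,3^{j+1})$ lie in two runs of $3^j$ consecutive edges. Cover them, once and for all, by at most $18$ runs of $n=\max(1,3^{j-2})$ consecutive edges of $A_2(P)$. Record one of these runs that contains $e_2$.
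\end{enumerate}
Each $Z_i$ consists of the endpoints of all the chosen sides with a given record. At most $3|\chi_1|\cdot2\cdot2\cdot18=216|\chi_1|$ records occur. Their number is also at most the number of bands, hence at most $3|\chi_2|$.

Let $p_i$ be the vertex in (2). Let $[u_i^-,u_i^+]$ be the segment of $A_2(P)$ of length $3^j$ that has the direction in (3) and the same middle edge as the run in (4). For $z\in Z_i$, the oriented segment $\sigma(\tilde z)$ is a translate of this one along $A_2(P)$, through a distance at most $(n-1)/2\le3^j/18$. This proves the claim.

\emph{Step 3: cutting.}
Put
\[
R=\frac{3^jN_2}{6N_1},\qquad\beta=\frac LR=\frac{\lambda}{3^j}.
\]
Then $k\exp(-\beta R)\le216\exp(-8)<1/9$, so we may delete edges from $G$ as in Lemma \ref{carve}. By \eqref{cost}, their number is at most the right side of the inequality to be proved. The components of $W_{j+1}$ have free fundamental groups which inject into $\Gamma$. So by Lemma \ref{euler} it suffices to show that $\pi_1(C)$ has abelian image in $\Gamma$ for each remaining component $C$.

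Let $i$ be the index of $C$. For each vertex $y$ of $C$, choose a shortest path in $G$ from $Z_i$ to $y$. Lift it so that it starts at $\tilde z$, where $z\in Z_i$ is its initial vertex, and call the other end of the lift $\hat y$. For each oriented edge of $C$, from $y$ to $y'$, the lift starting at $\hat y$ ends at $g\hat y'$ for a unique $g\in\Gamma$. The lift of a loop in $C$ has its endpoints related by a product of these elements $g$. So it is enough to show that they commute with one another.

By Lemma \ref{carve}(2), for each such $g$ there are $z,z'\in Z_i$ and a path in $\widetilde G$ of length at most $2R$ from $\tilde z$ to $g\tilde z'$. By Step 1, $d(p_i,gp_i)\le2R$ and $u^\pm(\tilde z)=gu^\pm(\tilde z')$. Hence \eqref{close} gives
\[
d(u_i^\pm,gu_i^\pm)\le d(u_i^\pm,u^\pm(\tilde z))+d(u^\pm(\tilde z'),u_i^\pm)\le3^j/9.
\]
Proposition \ref{commute} now applies to any two of these elements, with $\delta=2R$ and $\epsilon=3^j/9$, because
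\[
N_2(3^j-2\epsilon)=\tfrac79\,3^jN_2>\tfrac23\,3^jN_2=2N_1\delta.\qedhere
\]
\end{proof}

\section{Slopes and Euler characteristics}\label{slopes}

It remains to sum Proposition \ref{step} over $j$. The following estimate shows that the number of scales does not enter the result.

\begin{lemma}\label{sum}
For all positive real numbers $t$ and $x$,
\[
\sum_{j\ge0}\min(t,3^{j+1})\,\min(1,x/3^j)\le\frac{33}2x+\frac t{54}.
\]
\end{lemma}

\begin{proof}
A term with $3^j\le x$ is at most $3^{j+1}$, and these terms add up to at most $9x/2$. There are at most four terms with $x<3^j\le81x$, and each is at most $3x$. A term with $3^j>81x$ is at most $tx/3^j$, and these terms add up to at most $\frac32\cdot\frac t{81}$.
\end{proof}

\begin{theorem}\label{normratio}
Let $M$ be a non-exceptional two-surface knot manifold. In the notation of \ref{setting} and \ref{ideal},
\[
\frac1{800L}\cdot\frac{m_2|\chi_1|}{m_1|\chi_2|}\ \le\ \frac{\|\alpha_1\|}{\|\alpha_2\|}\ \le\ 800L\cdot\frac{m_2|\chi_1|}{m_1|\chi_2|}.
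\]
\end{theorem}

\begin{proof}
By \ref{filtration}, the left sides of the inequalities in Proposition \ref{step} add up to $|\chi_2|$. Group the bands on the right sides into families. Lemmas \ref{families} and \ref{sum} give
\begin{align*}
|\chi_2|&\le\frac94\sum_{\mathcal F}\sum_{j\ge0}\min(t_{\mathcal F},3^{j+1})\min\Big(1,\frac{\lambda w_{\mathcal F}}{3^j}\Big)\\
&\le\frac94\sum_{\mathcal F}\Big(\frac{33}2\lambda w_{\mathcal F}+\frac{t_{\mathcal F}}{54}\Big)
\le\frac{891}8\lambda|\chi_1|+\frac18|\chi_2|.
\end{align*}
Thus $|\chi_2|\le\frac{891}7\lambda|\chi_1|$. Since $\lambda=6LN_1/N_2$ and $6\cdot891/7<800$, we obtain
\[
N_2|\chi_2|\le800L\,N_1|\chi_1|.
\]
By \eqref{norm}, $\|\alpha_1\|/\|\alpha_2\|=N_2m_2/(N_1m_1)$, and the upper bound follows. Exchanging $F_1$ and $F_2$ gives the lower bound.
\end{proof}

\begin{theorem}\label{main}
Let $\Sigma$ be a closed orientable $3$--manifold with cyclic fundamental group, and let $K\subset\Sigma$ be a knot whose exterior $M$ is a non-exceptional two-surface knot manifold. Use the notation of \ref{setting}, let $\mu$ be a meridian class, and put $q_i=|\mu\cdot\alpha_i|$. If $q_2\ne0$, then
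\[
\frac{q_1^2}{\Delta}\le1600\,\big(8+\ln\min(|\chi_1|,|\chi_2|)\big)\,\frac{m_2|\chi_1|}{m_1|\chi_2|}.
\]
\end{theorem}

\begin{proof}
We pass from norms to slopes by the argument of \cite[Theorem 7.7]{CS}. We may assume that $q_1\ne0$, so that the meridian is not the boundary slope of a strict essential surface. Filling along it gives a cyclic fundamental group. By \cite[Corollary 1.1.4]{CGLS}, it follows that $r=\|\mu\|$ is the least norm of a non-zero integral class.

Put $a=N_1m_1$ and $b=N_2m_2$. By \eqref{norm}, the ball of radius $r$ has area $2r^2/(ab\Delta)$, where the integral lattice has covolume $1$. Minkowski's theorem bounds this area by $4$. As $r\ge aq_1$, we get
\[
\frac{q_1^2}\Delta\le\frac{2b}a=2\,\frac{\|\alpha_1\|}{\|\alpha_2\|}.
\]
Now apply Theorem \ref{normratio}.
\end{proof}

\begin{corollary}\label{quadratic}
Under the hypotheses of Theorem \ref{main},
\[
\Big(\frac{q_1}\Delta\Big)^2\le\frac{800\,m_2^2\,L}{|\chi_2|}.
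\]
\end{corollary}

\begin{proof}
Substitute the bound $|\chi_1|\le m_1m_2\Delta/2$ of \cite[Corollary 7.6]{CS}.
\end{proof}

We have $L\le8+\ln|\chi_2|$ and $|\chi_2|\ge2g_2-1$, and $(8+\ln x)/x$ decreases for $x\ge1$. So Corollary \ref{quadratic} gives inequality (A) of the introduction, with a larger constant.

\begin{corollary}
Let $K\subset S^3$ be a hyperbolic knot of genus $g$ whose exterior has only two connected essential surfaces up to isotopy. Let $F$ be the one that is not a minimal genus Seifert surface. Suppose that $F$ has $m$ boundary curves, of slope $r=p/q$ in lowest terms, with $q>0$. Then
\[
\frac{2g-1}{8+\ln\min(2g-1,|\chi(F)|)}\le1600\,|r|\,\frac{|\chi(F)|}{mq}.
\]
\end{corollary}

\begin{proof}
Both surfaces are strict, since a hyperbolic knot manifold has at least two strict ones \cite[Corollary 5.9]{CS}. Apply Theorem \ref{main} with $F_1=F$ and $F_2$ the Seifert surface. Then $m_2=1$, $|\chi_2|=2g-1$, $q_1=q$ and $\Delta=|p|$.
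\end{proof}

\section{Examples}\label{examples}

\begin{para}
Let $n\ge1$ be odd. Let $\tau_a$ and $\tau_b$ be the Dehn twists about two curves that meet once in a once-punctured torus. Let $K_n$ be the binding of the open book with monodromy $\tau_a^n\tau_b^{-1}$. It is a hyperbolic knot in a lens space whose fundamental group has order $n$; see \cite[Section 2]{BP}.

Floyd and Hatcher \cite[Theorem 1.1]{FH} show that the connected essential surfaces in such a bundle, other than the fiber, correspond to the edge paths in the Farey diagram that are invariant under the monodromy and \emph{minimal}. Minimal means that no two successive edges lie in one triangle. These paths lie in the invariant strip of triangles.

For $K_n$, the two sides of the strip are minimal paths, of periods $1$ and $n$. There are no others. Indeed, an invariant path that misses the first side must be the second side. One that meets the first side contains all of its vertices, and minimality then forces it to use the edges between them.

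In the construction of \cite{FH}, a side of period $k$ gives a surface made of $k$ saddles, with Euler characteristic $-k$. Its boundary meets the boundary of a fiber in four points, and turns through a quarter of a revolution for each saddle. The direction of turning is opposite for the two sides. For a suitable orientation, the boundary slopes are therefore $4$ and $-4/n$ in the framing given by the meridian and the fiber. As $n$ is odd, both surfaces have connected boundary and are one-sided. The essential surfaces $F_1$ and $F_2$ are the frontiers of their regular neighborhoods, and both are strict by \cite[Corollary 5.9]{CS}. Thus
\[
m_1=m_2=2,\quad\chi_1=-2,\quad\chi_2=-2n,\quad q_1=1,\quad q_2=n,\quad\Delta=4(n+1).
\]

It follows that
\[
\frac{q_1^2}\Delta=\frac n{4(n+1)}\cdot\frac{m_2|\chi_1|}{m_1|\chi_2|},\qquad
\frac{q_2^2}\Delta=\frac n{4(n+1)}\cdot\frac{m_1|\chi_2|}{m_2|\chi_1|}.
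\]
Here $n/(4(n+1))\ge1/8$, and $L=8+\ln2$ for every $n$. So on this family Theorem \ref{main} is sharp up to an absolute constant, for both orderings of the surfaces. By contrast, the ratio of the right side of (B) to its left side tends to infinity with $n$.
\end{para}

\begin{para}\label{open}
The statement one would most like to have is Theorem \ref{main} with $L$ replaced by an absolute constant. We have neither proved nor disproved it. In particular, we do not improve the order of magnitude in (A).

The logarithm enters our proof only through the hypothesis $\beta R\ge\ln(9k)$ of Lemma \ref{carve}, and a hypothesis of that order is needed there. To see this, take a trivalent graph with $k$ vertices, edges of length $1$ and girth at least $c\ln k$, with $k$ large. Let the $Z_i$ be single vertices, and let $R$ be a third of the girth. Every component left by the lemma is then a tree, so at least a third of the edges must be deleted. This bounds $\beta$ below by a positive constant, and hence $\beta R$ below by a constant multiple of $\ln k$.
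\end{para}

\end{document}
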